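\documentclass[12pt]{amsart}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true]{hyperref}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{problem}{Wooley's Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Perfect powers and additive bases of sublinear size}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A set $B$ of integers is a basis for a set $A$ if every element of $A$ is a sum of two elements of $B$. Erd\H{o}s and Newman proved that the first $n$ squares have a basis of size $o(n)$, and Wooley asked what happens for higher powers. These are so sparse that a typical set of the same density needs a basis of size $\gg n$. We prove that the first $n$ values of any integer polynomial nevertheless have a basis of size $o(n)$, with a saving that depends only on the degree. For the cubes, our bound is $O(n\log\log\log n/\log\log n)$. We also treat powers of primes and integer parts of real powers.
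\end{abstract}

\maketitle

\section{Introduction}

A set $B\subseteq\Z$ is called a \textit{basis} for a set $A\subseteq\Z$ if $A\subseteq B+B$. For a finite set $A$, let $\beta(A)$ be the least size of a basis for $A$. Counting pairs in one direction and taking $B=A\cup\{0\}$ in the other, we see that
\begin{equation}\label{trivial}
|A|^{1/2}\leq \beta(A)\leq |A|+1.
\end{equation}
It is usually hard to locate $\beta(A)$ in this range when $A$ is an explicitly given set. The classical test cases are the sets
$$S_k(n)=\{1^k,2^k,\ldots,n^k\}.$$
Erd\H{o}s and Newman \cite{EN} considered the squares, and Wooley later asked about the remaining powers (see the introduction of \cite{ABS}).

\begin{problem}
For a fixed integer $k\geq 3$, how small can a basis for $S_k(n)$ be as $n\to\infty$?
\end{problem}

We begin by recalling the results that surround this question. In 1977, Erd\H{o}s and Newman \cite{EN} showed that
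$$n^{2/3-\eps}\ll_{\eps}\beta(S_2(n))\ll_C\frac{n}{(\log n)^C}\qquad(\eps,C>0).$$
Their upper bound refines the observation that the whole interval $[1,n^2]$ has a basis of size $O(n)$. No such observation is available for higher powers. In fact, a counting argument from the same paper shows that, for $k\geq 3$, most $n$-element sets $A\subseteq[1,n^k]$ satisfy
$$\beta(A)\gg n.$$
In 2009, Alon, Bukh and Sudakov \cite{ABS} answered a question of Erd\H{o}s and Newman by proving that
$$\beta(A)\ll\frac{n\log\log n}{\log n}$$
for every $n$-element set $A\subseteq[1,n^2]$. Thus the estimate $\beta(S_2(n))=o(n)$ is forced by the density of the squares alone. Concerning Wooley's problem, they established the lower bound
$$\beta(S_k(n))\gg_{k,\eps}n^{\frac34-\frac{1}{2\sqrt{k}}-\frac{1}{2(k-1)}-\eps},$$
and they suggested that the exponent can be replaced by $1-\eps$. To our knowledge, it has remained open for every $k\geq 3$ whether the trivial upper bound in (\ref{trivial}) gives the true order of $\beta(S_k(n))$, as it does for a typical set of the same density.

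In this paper, we show that it never does. In order to state the saving, we define functions $T_j:\N\to\N$ for $j\geq 2$ by
$$T_2(x)=2^x\qquad\text{and}\qquad T_{j+1}(x)=T_j^{\circ x}(1),$$
where $f^{\circ r}$ is the $r$-th iterate of $f$. We let $\alpha_j(y)$ be the least $x\in\N$ with $T_j(x)\geq y$. Each $\alpha_j$ tends to infinity, and $\alpha_3$ is the iterated logarithm $\log^*$. For large $y$, we put
\begin{equation}\label{defw}
w_k(y)=
\begin{cases}
\dfrac{\log\log y}{\log\log\log y}&\text{for}\ k=3,\\[3mm]
\alpha_{k-1}(y)&\text{for}\ k\geq 4.
\end{cases}
\end{equation}

\begin{thm}\label{mainT}
Let $k\geq 3$ be an integer, and let $n$ be sufficiently large in terms of $k$. For every polynomial $P\in\Z[X]$ of degree at most $k$, we have
$$\beta\big(\{P(1),P(2),\ldots,P(n)\}\big)\ll_k\frac{n}{w_k(n)}.$$
In particular, $\beta(S_k(n))=o(n)$ as $n\to\infty$.
\end{thm}

The construction behind Theorem \ref{mainT} also gives the following variants.

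\begin{thm}\label{variants}
The following statements hold.
\begin{enumerate}
\item Let $\gamma\geq 3$ be a real number and let $k=\lfloor\gamma\rfloor$. There exists a set $B$ of non-negative integers such that $\lfloor t^{\gamma}\rfloor\in B+B$ for every $t\in\N$, and
$$|B\cap[0,x]|\ll_{\gamma}\frac{x^{1/\gamma}}{w_k(x)}$$
for all large $x$.
\item For every $P\in\Z[X]$, the set $\{P(p):p\leq n,\ p\text{ prime}\}$ has a basis of size $o(\pi(n))$.
\item For any $P_1,\ldots,P_m\in\Z[X]$, there exists a set of $o(n)$ integers which contains a translate of $\{P_1(t),\ldots,P_m(t)\}$ for every $t\in\{1,\ldots,n\}$.
\end{enumerate}
\end{thm}

The implicit constant in Theorem \ref{mainT} does not depend on the coefficients of $P$. Theorem \ref{variants}(1) shows that the basis for $S_k(n)$ may be taken to consist of non-negative integers. We stress that these results do not determine the order of magnitude of $\beta(S_k(n))$. They rule out linear growth, but they neither prove nor refute the lower bound $n^{1-\eps}$ for $k\geq 3$.

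Theorem \ref{mainT} is proved in Section \ref{sectionfive} and Theorem \ref{variants} in Section \ref{sectionsix}. For linear polynomials, Theorem \ref{variants}(3) is a known fact about the arithmetic Kakeya problem of Katz and Tao \cite{KT}, and we use it in a quantitative form that comes from a construction of Green and Ruzsa \cite{GR}. Our contribution is a procedure that raises the degree. It removes one leading coefficient at a time, at the price of creating many polynomials of lower degree. This order of induction is modelled on the polynomial exhaustion technique of Bergelson \cite{Be}, which also underlies the proofs of the polynomial van der Waerden theorem by Bergelson and Leibman \cite{BL} and by Walters \cite{Wa}.

\subsection*{Notation}
We write $\N=\{1,2,\ldots\}$, and $\pi(n)$ is the number of primes up to $n$. The iterate $f^{\circ 0}$ is the identity.

For a polynomial $P$, we let $\|P\|$ be the $\ell^1$-norm of its sequence of coefficients. For integers $d\geq 0$ and $h\geq 1$, we define the finite family
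$$\CF_d(h)=\{P\in\Z[X]:\deg P\leq d,\ \|P\|\leq h\},$$
which includes the zero polynomial. If $\deg P\leq d$ and $j,M$ are integers with $0\leq j<M$, then
\begin{equation}\label{norms}
\|P(X+j)\|\leq M^d\|P\|\qquad\text{and}\qquad\|P(MX)\|\leq M^d\|P\|.
\end{equation}

Let $\CP\subseteq\R[X]$ be a finite family and let $K,M\in\N$. A \textit{$K$-folding of $\CP$ of length $M$} is a sequence of polynomials $c_0,\ldots,c_{M-1}\in\R[X]$ such that
\begin{equation}\label{deffold}
\#\{c_j(X)+P(X+j):0\leq j<M\}\leq\frac{M}{K}\qquad\text{for every}\ P\in\CP.
\end{equation}
The left-hand side of (\ref{deffold}) counts distinct polynomials. We denote by $L_d(h)$ the least length of an $h$-folding of $\CF_d(h)$, with $L_d(h)=\infty$ if there is none. A folding remains one when we shrink the family or decrease $K$, so $L_d$ is non-decreasing. Also, $L_d(1)=1$.

Finally, for $j\geq 2$, we say that a function $f:\N\to\N$ has \textit{level $j$} if there exists $C\in\N$ such that $f(x)\leq T_j^{\circ C}(x)$ for all $x\in\N$.

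\section{The Core Ideas}

In this section, we describe informally why foldings are relevant and how they are built.

Suppose that we can find integers $c(1),\ldots,c(n)$ such that both $c(t)$ and $c(t)+t^k$ take at most $n/K$ values. Then the identity
$$t^k=-c(t)+\big(c(t)+t^k\big)$$
provides a basis for $S_k(n)$ of size at most $2n/K$. For instance, in the list
$$
\begin{array}{llll}
0=0+0,\quad&1=0+1,\quad&4=4+0,\quad&9=4+5,\\
16=24+(-8),\quad&25=24+1,\quad&36=44+(-8),\quad&49=44+5,
\end{array}
$$
each first summand and each second summand occurs twice. This is the case $k=K=2$, and we need similar lists with $K$ large. It helps to ask, more generally, that $c(t)+P(t)$ take few values for every $P$ in a given finite family.

For linear polynomials $a_1X,\ldots,a_mX$, one can use digits. We write $t=\sum_{i\leq m}t_iK^{i-1}$ with $0\leq t_i<K$ and set $c(t)=-\sum_{i\leq m}a_it_iK^{i-1}$. Then $c(t)+a_it$ does not depend on the digit $t_i$, so each of its values is taken at least $K$ times. For higher degrees, this fails because of the products of different digits.

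To get around these products, we require the coincidences to hold identically in a translation parameter $X$, as in (\ref{deffold}). A folding of length $M$ can then be placed on any block of $M$ consecutive integers. Moreover, we may add a different constant to $c$ on each block without losing any coincidence within a block. These free constants let us deal with one more polynomial $Q$, of degree $d$, say. As a function of the number $X$ of the block, the value of $c+Q$ at the $j$-th point of the block is
\begin{equation}\label{spawn}
c_j(MX)+Q(MX+j)\qquad(0\leq j<M).
\end{equation}
So the free constants have to form a folding of the $M$ polynomials in (\ref{spawn}).

We seem to have traded one polynomial for $M$ of them. However, if the polynomials treated so far have degree at most $d$, then the $c_j$ can be taken to have degree less than $d$. The polynomials (\ref{spawn}) then share their leading coefficient. Subtracting one of them from all the others does not affect the problem and lowers the degree, so an induction becomes possible.

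The number of polynomials grows very quickly in this process, and the digit construction has a length that is exponential in that number. We therefore treat the linear case with quadratic residues instead. The resulting length is only slightly more than polynomial in the size of the coefficients.

\section{Auxiliary Results}

Here we collect the linear case of the construction and some elementary estimates for iterated functions. The argument for the first lemma is that of Green and Ruzsa \cite{GR}, and we include it in the form that we need.

\begin{lem}\label{linear}
For every integer $h\geq 16$, we have $\log L_1(h)\ll\log h\log\log h$.
\end{lem}
\begin{proof}
Let $q$ be the product of the first $s$ odd primes, where
$$s=\bigg\lceil\frac{\log(h(h+1))}{\log(3/2)}\bigg\rceil.$$
Chebyshev's estimates give $\log q\ll s\log s\ll\log h\log\log h$. For $0\leq j<q$, let $c_j$ be the least non-negative residue of $j^2$ modulo $q$, viewed as a constant polynomial. We claim that this is an $h$-folding of $\CF_1(h)$.

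Let $P(X)=aX+b\in\CF_1(h)$. The polynomial $c_j+P(X+j)$ is determined by the integer $c_j+aj$. For a prime $p\mid q$, we have
$$4(c_j+aj)\equiv(2j+a)^2-a^2\pmod p,$$
and so $c_j+aj$ lies in one of $(p+1)/2\leq 2p/3$ classes modulo $p$. By the Chinese Remainder Theorem, it lies in one of at most $(2/3)^sq$ classes modulo $q$. All the integers $c_j+aj$ belong to an interval of length less than $(h+1)q$, which meets each class at most $h+1$ times. Hence, they take at most $(h+1)(2/3)^sq\leq q/h$ values.
\end{proof}

The next lemma records the properties of the functions $T_j$ that are used for $k\geq 4$.

\begin{lem}\label{levels}
Let $j\geq 2$.
\begin{enumerate}[(a)]
\item The function $T_j$ is increasing, and for all $x\in\N$, we have
$$T_j(x)\geq 2^x\qquad\text{and}\qquad T_{j+1}(x+1)\geq 2^{T_{j+1}(x)}.$$
\item The constant functions, the identity and $T_j$ have level $j$. Sums, products and compositions of functions of level $j$ have level $j$.
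\item If $f$ has level $j$, then there exists $C\in\N$ such that
$$f^{\circ r}(x)\leq T_{j+1}(Cr+y)$$
for all $r,x,y\in\N$ with $x\leq 2^y$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $T_j(x)\geq 2^x$ for all $x$, as is the case for $j=2$. Then $T_{j+1}(1)=T_j(1)\geq 2$ and
$$T_{j+1}(x+1)=T_j(T_{j+1}(x))\geq 2^{T_{j+1}(x)}\geq 2T_{j+1}(x).$$
Part (a) follows by induction on $j$.

In part (b), the first assertion and the assertion about compositions follow from (a). For products, we use $y^2\leq 2^{2y}\leq 2^{2^y}\leq T_j^{\circ 2}(y)$ for $y\in\N$, and for sums, we use $f+g\leq 2fg$.

Finally, if $f\leq T_j^{\circ C}$ and $x\leq 2^y$, then $x\leq T_{j+1}(y)=T_j^{\circ y}(1)$. Hence, $f^{\circ r}(x)\leq T_j^{\circ(Cr+y)}(1)$, which is part (c).
\end{proof}

For the cubes, we need a finer estimate for the iterates of a function that grows like the bound in Lemma \ref{linear}.

\begin{lem}\label{quasi}
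Let $C\geq 1$, and let $f:\N\to\N$ satisfy $x\leq f(x)\leq\exp(C\log x\log\log x)$ for all $x\geq 16$. If $r\geq 2$ and $16\leq x\leq 2^{3r}$, then
$$\log\log f^{\circ r}(x)\ll_C r\log r.$$
\end{lem}
\begin{proof}
Put $y_i=\log\log f^{\circ i}(x)$. This sequence is non-decreasing, and it satisfies $1\leq y_0\leq\log(3r)$ and $y_{i+1}\leq y_i+\log y_i+\log C$. Summing these inequalities, we obtain
$$y_r\leq\log(3r)+r(\log y_r+\log C)\ll_C r(1+\log y_r).$$
Since $1+\log y_r\ll y_r^{1/2}$, we first get $y_r\ll_C r^2$, and then $y_r\ll_C r\log r$.
\end{proof}

Our last auxiliary result is the Green--Tao theorem in a finite form. It is needed only for Theorem \ref{variants}(2).

\begin{lem}\label{GT}
Let $\delta>0$ and $M\in\N$. If $n$ is sufficiently large in terms of $\delta$ and $M$, then every set of at least $\delta\pi(n)$ primes up to $n$ contains an arithmetic progression with $M$ distinct terms.
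\end{lem}
\begin{proof}
By \cite[Theorem 1.2]{GT}, every set of primes of positive relative upper density contains arbitrarily long arithmetic progressions. Suppose that the lemma fails for sets $E_i\subseteq[1,n_i]$ with $n_i\to\infty$. We may assume that $\sqrt{n_{i+1}}>2n_i$ for all $i$. The union of the sets $E_i\cap(\sqrt{n_i},n_i]$ has positive relative upper density, so it contains an increasing progression $a_0,a_1,\ldots,a_M$. As $a_{l+1}<2a_l$ for $l\geq 1$, the terms $a_1,\ldots,a_M$ lie in a single set $E_i$. This is a contradiction.
\end{proof}

\section{Preparations for the Proof of Theorem \ref{mainT}}

In this section, we show that $L_d(h)$ is always finite, and we estimate it.

\subsection{Normalizing a folding}
The definition of a folding places no restriction on the degrees or the coefficients of the polynomials $c_j$. Our first step is to bring both under control. We call a folding of $\CP$ of length $M$ \textit{normalized} if each $c_j$ is a sum, possibly empty, of fewer than $M$ polynomials of the form
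\begin{equation}\label{diffs}
P(X+i)-P(X+i')\qquad\text{with}\ P\in\CP\ \text{and}\ 0\leq i,i'<M.
\end{equation}

\begin{lem}\label{normal}
If $\CP$ has a $K$-folding of length $M$, then it has a normalized $K$-folding of length $M$. If $\CP\subseteq\CF_d(h)$ with $d\geq 1$, then the members of a normalized folding of length $M$ lie in $\CF_{d-1}(2hM^{d+1})$.
\end{lem}
\begin{proof}
Let $(c_j)_{0\leq j<M}$ be a $K$-folding. We form a graph on $\{0,\ldots,M-1\}$ by joining $i$ and $i'$ whenever
\begin{equation}\label{edge}
c_i(X)+P(X+i)=c_{i'}(X)+P(X+i')
\end{equation}
for some $P\in\CP$. In every connected component, we choose one vertex $j_0$ and replace $c_j$ by $c_j-c_{j_0}$ for all $j$ in that component. Each equality (\ref{edge}) involves two indices from the same component, so it survives this change. The new sequence is therefore a $K$-folding.

By (\ref{edge}), the difference of the original polynomials along an edge has the form (\ref{diffs}). Summing along a shortest path from $j_0$ to $j$ shows that the new folding is normalized.

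If $P\in\CF_d(h)$, then the polynomial (\ref{diffs}) has integer coefficients and degree at most $d-1$. By (\ref{norms}), its norm is at most $2hM^d$. This proves the second assertion.
\end{proof}

\subsection{Combining two foldings}
The following lemma is the step that was described around (\ref{spawn}).

\begin{lem}\label{combine}
Let $\CP,\CQ\subseteq\R[X]$ be finite families, and let $(c_j)_{0\leq j<M}$ be a $K$-folding of $\CP$. Put
$$R_{Q,j}(X)=c_j(MX)+Q(MX+j)\qquad(Q\in\CQ,\ 0\leq j<M).$$
Suppose that, for some $R_0\in\R[X]$, the family
$$\CR=\{R_{Q,j}-R_0:Q\in\CQ,\ 0\leq j<M\}$$
has a $K$-folding of length $M'$. Then $\CP\cup\CQ$ has a $K$-folding of length $MM'$.
\end{lem}
\begin{proof}
Let $(b_l)_{0\leq l<M'}$ be a $K$-folding of $\CR$, and put $g_l(X)=b_l(X)-R_0(X+l)$. Then
\begin{equation}\label{outer}
\#\{g_l(X)+R_{Q,j}(X+l):0\leq l<M'\}\leq\frac{M'}{K}
\end{equation}
for all $Q\in\CQ$ and $0\leq j<M$. Every integer in $[0,MM')$ is uniquely of the form $j+Ml$ with $0\leq j<M$ and $0\leq l<M'$. We define
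$$e_{j+Ml}(X)=c_j(X+Ml)+g_l(X/M).$$

First, let $P\in\CP$. With $Y=X+Ml$, we have
$$e_{j+Ml}(X)+P(X+j+Ml)=g_l(X/M)+\big(c_j(Y)+P(Y+j)\big).$$
For each fixed $l$, the right-hand side runs over at most $M/K$ polynomials as $j$ varies. This gives at most $MM'/K$ polynomials in total.

Next, let $Q\in\CQ$. With $Z=X/M$, we have
$$e_{j+Ml}(X)+Q(X+j+Ml)=g_l(Z)+R_{Q,j}(Z+l).$$
By (\ref{outer}), for each fixed $j$, the right-hand side runs over at most $M'/K$ polynomials as $l$ varies. Again, there are at most $MM'/K$ polynomials in total.
\end{proof}

\subsection{Raising the degree}
For $d\geq 2$, we define the non-decreasing function
$$G_d(x)=xL_{d-1}(x^{2d+1})\qquad(x\in\N).$$
It measures the cost of removing one leading coefficient in degree $d$. By Lemma \ref{linear},
\begin{equation}\label{G2}
x\leq G_2(x)\leq\exp(C\log x\log\log x)\qquad(x\geq 16)
\end{equation}
for an absolute constant $C\geq 1$.

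\begin{lem}\label{classes}
Let $d,h\geq 2$ be integers, and assume that $L_{d-1}$ takes only finite values. Let $\CP\subseteq\CF_d(h)$ be a family in which the coefficient of $X^d$ takes at most $r$ different values. Then $\CP$ has an $h$-folding whose length $M$ satisfies
$$hM\leq G_d^{\circ r}(h).$$
\end{lem}
\begin{proof}
We use induction on $r$. An empty family has a folding of length $1$, so the case $r=0$ is clear and we may assume that $\CP$ is non-empty.

Choose a value $a$ of the coefficient of $X^d$ that occurs in $\CP$, and let $\CQ$ consist of the members of $\CP$ with this coefficient. By the induction hypothesis and Lemma \ref{normal}, the family $\CP\setminus\CQ$ has an $h$-folding $(c_j)_{0\leq j<M_0}$ with
$$hM_0\leq G_d^{\circ(r-1)}(h)\qquad\text{and}\qquad c_j\in\CF_{d-1}(2hM_0^{d+1}).$$
Consider the polynomials $R_{Q,j}(X)=c_j(M_0X)+Q(M_0X+j)$ for $Q\in\CQ$ and $0\leq j<M_0$. They have integer coefficients, and (\ref{norms}) gives
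$$\|R_{Q,j}\|\leq M_0^d\big(2hM_0^{d+1}+hM_0^d\big)\leq 3hM_0^{2d+1}.$$
Since $\deg c_j\leq d-1$, each of them has degree at most $d$, with the same coefficient $aM_0^d$ of $X^d$. We let $R_0$ be any one of them. As $h^{2d}\geq 6$, it follows that
$$R_{Q,j}-R_0\in\CF_{d-1}(6hM_0^{2d+1})\subseteq\CF_{d-1}\big((hM_0)^{2d+1}\big).$$
Because $(hM_0)^{2d+1}\geq h$, these differences have an $h$-folding of length $M'=L_{d-1}((hM_0)^{2d+1})$. Lemma \ref{combine} now produces an $h$-folding of $\CP$ of length $M=M_0M'$, and
$$hM=G_d(hM_0)\leq G_d^{\circ r}(h).$$
This completes the induction.
\end{proof}

Applying Lemma \ref{classes} to the whole of $\CF_d(h)$, we can pass from one degree to the next.

\begin{lem}\label{alldeg}
For every $d\geq 2$, the functions $L_d$ and $G_{d+1}$ take finite values and have level $d$.
\end{lem}
\begin{proof}
By Lemma \ref{levels}(b), the assertion about $G_{d+1}$ follows from the one about $L_d$. The coefficient of $X^d$ takes $2h+1$ values in $\CF_d(h)$. So, if $L_{d-1}$ is finite, Lemma \ref{classes} gives
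\begin{equation}\label{rec}
L_d(h)\leq G_d^{\circ(2h+1)}(h)\qquad(h\geq 2).
\end{equation}

For $d=2$, we combine (\ref{rec}) with (\ref{G2}) and Lemma \ref{quasi}. Since $L_2$ is non-decreasing, this shows that $L_2(h)\leq 2^{2^{Ch^2}}$ for all $h\in\N$ and some $C\in\N$. Hence, $L_2$ has level $2$.

Now let $d\geq 3$, and assume the lemma for $d-1$. Then $G_d$ has level $d-1$, and so (\ref{rec}) and Lemma \ref{levels}(c) yield
$$L_d(h)\leq T_d\big(C(2h+1)+h\big)$$
for some $C\in\N$ depending on $d$. By Lemma \ref{levels}(b), the function $L_d$ has level $d$.
\end{proof}

\section{Proof of Theorem \ref{mainT}}\label{sectionfive}

We fix $k\geq 3$, and we allow all constants in this section to depend on $k$. Theorem \ref{mainT} will follow by applying the next proposition on consecutive blocks of integers.

\begin{prop}\label{block}
For every sufficiently large $N$, there exist positive integers
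$$K\gg w_k(N)\qquad\text{and}\qquad M\leq\exp\big(\sqrt{\log N}\big)$$
with the following property. For every $P\in\R[X]$ of degree at most $k$, there are real numbers $u_j$ and $v_j$, where $0\leq j<M$, such that
\begin{itemize}
\item $P(j)=u_j+v_j$ for all $j$,
\item each of the sequences $(u_j)$ and $(v_j)$ takes at most $M/K$ values, and
\item $|u_j|\leq M\max_{0\leq i,i'<M}|P(i)-P(i')|$ for all $j$.
\end{itemize}
\end{prop}

We prove Proposition \ref{block} in the next three subsections.

\subsection{Folding the pair $\{0,X^k\}$}
Let $K\geq 2$ be an integer. The sequence consisting of $K$ zero polynomials is a $K$-folding of the family $\{0\}$. We apply Lemma \ref{combine} to it with $\CQ=\{X^k\}$ and $R_0=(KX)^k$. The family that remains to be folded is
$$\CR=\{(KX+j)^k-(KX)^k:0\leq j<K\}\subseteq\CF_{k-1}(h),\qquad\text{where}\ h=(2K)^k.$$
It has $K$ members. By Lemmas \ref{linear} and \ref{alldeg}, the function $L_{k-2}$ is finite. Therefore, Lemma \ref{classes} gives an $h$-folding of $\CR$ of some length $M'$ with $hM'\leq G_{k-1}^{\circ K}(h)$. Since $K\leq h$, we conclude that $\{0,X^k\}$ has a $K$-folding of length
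\begin{equation}\label{length}
M=KM'\leq G_{k-1}^{\circ K}\big((2K)^k\big).
\end{equation}

\subsection{The choice of $K$}
Note that $16\leq(2K)^k\leq 2^{kK}$.

Suppose first that $k=3$. Then (\ref{length}), (\ref{G2}) and Lemma \ref{quasi} show that
$$M\leq\exp\big(\exp(C_1K\log K)\big)$$
for some constant $C_1\geq 1$. We take $K=\lfloor w_3(N)/(2C_1)\rfloor$. For large $N$, we have $2\leq K\leq\log\log N$, and so $C_1K\log K\leq\frac12\log\log N$. Hence, $M\leq\exp(\sqrt{\log N})$.

Suppose next that $k\geq 4$. By Lemma \ref{alldeg}, the function $G_{k-1}$ has level $k-2$. So (\ref{length}) and Lemma \ref{levels}(c) give
$$M\leq T_{k-1}(C_2K)$$
for some constant $C_2\in\N$. We take $K=\lfloor(\alpha_{k-1}(N)-2)/C_2\rfloor$, which is at least $2$ for large $N$. Then $C_2K+1<\alpha_{k-1}(N)$, and Lemma \ref{levels}(a) implies that
$$2^M\leq T_{k-1}(C_2K+1)<N.$$
Thus $M\leq\exp(\sqrt{\log N})$ for large $N$ in this case as well. In both cases, $K\gg w_k(N)$.

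\subsection{Passing to an arbitrary polynomial}
By Lemma \ref{normal}, there is a normalized $K$-folding $(c_j)_{0\leq j<M}$ of $\{0,X^k\}$, and its members have degree at most $k-1$. Given $P(X)=\sum_{i=0}^ka_iX^i$, we define a linear functional $\ell$ on the real polynomials of degree at most $k$ by
$$\ell(X^{k-i})=a_i\binom{k}{i}^{-1}\qquad(0\leq i\leq k).$$
The binomial theorem gives $\ell((X+j)^k)=P(j)$ for every $j$. We set
$$u_j=-\ell(c_j)\qquad\text{and}\qquad v_j=\ell\big(c_j(X)+(X+j)^k\big).$$
Then $u_j+v_j=P(j)$. By (\ref{deffold}), applied to $0$ and to $X^k$, each of the two sequences takes at most $M/K$ values. Finally, since the folding is normalized, $u_j$ is a sum of fewer than $M$ numbers of the form $P(i)-P(i')$ with $0\leq i,i'<M$. This proves Proposition \ref{block}.

\subsection{The completion of the proof}
Let $P\in\Z[X]$ have degree at most $k$, and let $K$ and $M$ be given by Proposition \ref{block} with $N=n$. As $M\leq n$, we can cover $\{1,\ldots,n\}$ by at most $2n/M$ blocks of the form $\{\tau,\tau+1,\ldots,\tau+M-1\}$.

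For each block, we apply Proposition \ref{block} to the polynomial $P(\tau+X)$. The sum $u_j+v_j=P(\tau+j)$ is an integer, and so
\begin{equation}\label{round}
P(\tau+j)=\lfloor u_j\rfloor+\lceil v_j\rceil\qquad(0\leq j<M).
\end{equation}
Thus the values of $P$ on the block have a basis of size at most $2M/K$. The union of these bases is a basis for $\{P(1),\ldots,P(n)\}$, and its size is at most
$$\frac{2n}{M}\cdot\frac{2M}{K}\ll\frac{n}{w_k(n)}.$$
Theorem \ref{mainT} follows.\qed

\section{Proof of Theorem \ref{variants}}\label{sectionsix}

\subsection{Real powers}
Here the constants may depend on $\gamma$. Let $N$ be a power of $2$ with $N\geq N_0$, where $N_0$ is a sufficiently large power of $2$. We take $K$ and $M$ from Proposition \ref{block}, and we cover the integers of $[N,2N)$ by at most $2N/M$ blocks of length $M$, with starting points $\tau\in[N,2N)$.

Fix a block, and let $P$ be the Taylor polynomial of degree $k$ of $(\tau+X)^{\gamma}$ at $X=0$. For $0\leq j<M$, the remainder at $X=j$ is $O(N^{\gamma-k-1}M^{k+1})$. Since $\gamma<k+1$ and $M=N^{o(1)}$, we have
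\begin{equation}\label{taylor}
|(\tau+j)^{\gamma}-P(j)|\leq 1.
\end{equation}
In particular, $P(j)=\tau^{\gamma}+O(MN^{\gamma-1})$. The numbers given by Proposition \ref{block} therefore satisfy $u_j\ll M^2N^{\gamma-1}$, and so both
$$u_j'=u_j+\frac{\tau^{\gamma}}{2}\qquad\text{and}\qquad v_j'=v_j-\frac{\tau^{\gamma}}{2}$$
are equal to $\tau^{\gamma}/2+O(M^2N^{\gamma-1})$. By (\ref{taylor}), we can write
$$\lfloor(\tau+j)^{\gamma}\rfloor=\lfloor u_j'\rfloor+\big(\lfloor v_j'\rfloor+e_j\big)\qquad\text{with}\ e_j\in\{-1,0,1,2\}.$$
The two summands take at most $M/K$ and $4M/K$ values, respectively. Collecting them over all the blocks, we obtain a basis $B_N$ for $\{\lfloor t^{\gamma}\rfloor:N\leq t<2N\}$ with
$$|B_N|\ll\frac{N}{w_k(N)}\qquad\text{and}\qquad\min B_N\geq\frac{N^{\gamma}}{3}.$$

Let $B$ consist of $0$, the numbers $\lfloor t^{\gamma}\rfloor$ with $t<N_0$, and all the sets $B_N$. Then $B+B$ contains $\lfloor t^{\gamma}\rfloor$ for every $t\in\N$, and
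$$|B\cap[0,x]|\ll 1+\sum_{\substack{N_0\leq N\leq(3x)^{1/\gamma}\\ N\text{ a power of }2}}\frac{N}{w_k(N)}.$$
The terms with $N\leq x^{1/(2\gamma)}$ contribute $O(x^{1/(2\gamma)})$. For the other terms, we have $w_k(N)\gg w_k(x)$. This is clear from (\ref{defw}) when $k=3$. When $k\geq 4$ and $x$ is large, we have $x\leq 2^N$, and Lemma \ref{levels}(a) gives $\alpha_{k-1}(x)\leq\alpha_{k-1}(N)+1$. Summing the geometric series and noting that $w_k(x)\ll\log x$, we obtain part (1).

\subsection{Prime arguments}
Let $\delta>0$, and let $k\geq 3$ be at least the degree of $P$. By applying Proposition \ref{block} with one fixed, sufficiently large $N$, we obtain integers $K\geq 1/\delta$ and $M$ which do not depend on $n$.

We remove arithmetic progressions with $M$ distinct terms from the set of primes up to $n$, one at a time, for as long as possible. For large $n$, Lemma \ref{GT} shows that fewer than $\delta\pi(n)$ primes are left at the end. If $\{a+qj:0\leq j<M\}$ is one of the removed progressions, we apply Proposition \ref{block} to $P(a+qX)$ and round as in (\ref{round}). This gives a basis of size at most $2\delta M$ for the values of $P$ on that progression.

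There are at most $\pi(n)/M$ removed progressions. To the union of their bases, we add $0$ and the values of $P$ at the remaining primes. The result is a basis of size at most $3\delta\pi(n)+1$. As $\delta$ was arbitrary, part (2) follows.

\subsection{Several polynomials}
Let $d\geq 2$ be at least the degree of each $P_i$, and let $h$ be any integer large enough that $P_1,\ldots,P_m\in\CF_d(h)$. By Lemmas \ref{alldeg} and \ref{normal}, these polynomials have an $h$-folding $(c_j)_{0\leq j<M}$ with $c_j\in\Z[X]$.

We write each $t\in\{1,\ldots,n\}$ as $t=\tau+j$, where $\tau\equiv 1\pmod M$ and $0\leq j<M$, and we put $x_t=c_j(\tau)$. For fixed $\tau$ and $i$, the integer $x_t+P_i(t)$ takes at most $M/h$ values, by (\ref{deffold}). Hence, the set
$$E=\{x_t+P_i(t):1\leq t\leq n,\ 1\leq i\leq m\}$$
has at most $m(n+M)/h$ elements, and it contains the required translates. Since $M$ does not depend on $n$ and $h$ can be arbitrarily large, this proves part (3).\qed

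\end{document}
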